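\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vx}{\operatorname{vert}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof that $d$ Polynomials Represent\\ a Simple $d$-Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Averkov and Henk showed that a simple $d$-polytope is the solution set of $d$ explicitly given polynomial inequalities. We give a short elementary proof of their theorem, with the same polynomials. The main step is to delete the most violated facet inequality from the elementary symmetric polynomials of the construction. After that, a comparison of first derivatives at one vertex finishes the proof. The same idea gives a degree bound that is polynomial in the dimension, the number of facets and one metric parameter of the polytope.
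\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 14P10, 52B11; Secondary 52A20

\smallskip
\noindent\emph{Key words and phrases:} elementary symmetric polynomial, polynomial representation, rule of signs, semi-algebraic set, simple polytope

\section{Introduction}

We work in $\R^d$, $d\ge2$, with the scalar product $\sprod{\cdot}{\cdot}$ and the Euclidean norm $|\cdot|$. Finitely many real polynomials \emph{represent} a set $X\subseteq\R^d$ if $X$ consists of the points at which all of them are non-negative. We write $s(d,X)$ for the smallest size of such a representation. By a theorem of Br\"ocker and Scheiderer \cite{Br,Sch}, a set that has a representation at all satisfies $s(d,X)\le d(d+1)/2$.

A \emph{$d$-polytope} is a $d$-dimensional convex polytope $P\subseteq\R^d$. Its vertex set is written $\vx(P)$, and $P$ is \emph{simple} if no vertex lies on more than $d$ facets. The basic facts about polytopes that we need are in \cite{Z}.

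For polytopes the quadratic bound can be improved. Bernig \cite{Be} represented every convex polygon by two polynomials. Gr\"otschel and Henk \cite{GH} observed that $s(d,P)\ge d$. Bosse, Gr\"otschel and Henk \cite{BGH} proved $s(d,P)\le 2d-1$ and conjectured that $d$ is the true value. The conjecture was settled in the following steps.
\begin{itemize}
\item Averkov and Henk proved it for simple polytopes, with explicit polynomials \cite{AH}, and afterwards for $d=3$ \cite{AH3}.
\item Averkov \cite{A} extended the result on simple polytopes to a class of bounded semi-algebraic sets.
\item Averkov and Br\"ocker \cite{AB} gave a shorter proof of this extension and, by a longer argument, proved the conjecture for all polytopes.
\end{itemize}
The shortest earlier argument for simple polytopes that we know is the one for \cite[Theorem~1.1]{AB}. It rests on several separation results for semi-algebraic sets and, like \cite{A}, on {\L}ojasiewicz's inequality. Neither of these two papers yields the concave polynomial $p_0$ of \cite{AH}.

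Our purpose is to prove the complete statement of \cite[Theorem~1.1]{AH} by a short direct argument. For $a\in\R^n$ and an integer $i\ge0$ let
\[
 \sigma_i(a):=\sum_{\substack{J\subseteq\{1,\ldots,n\}\\ \#J=i}}\ \prod_{j\in J}a_j
\]
be the $i$-th \emph{elementary symmetric polynomial}. In particular, $\sigma_0(a)=1$, and $\sigma_i(a)=0$ for $i>n$.

\begin{theorem}[Averkov and Henk]\label{main}
Every simple $d$-polytope $P$ satisfies $s(d,P)=d$. More precisely, let $P$ have $m$ facets and be represented by affine functions $q_1,\ldots,q_m$. Fix $\lambda>0$ such that $\lambda q_j\le1$ on $P$ for all $j$. Then for every sufficiently large $k\in\N$ there are numbers $y_v>0$, $v\in\vx(P)$, such that $P$ is represented by
\[
 p_i:=\sigma_{m-d+i+1}(q_1,\ldots,q_m),\qquad 1\le i\le d-1,
\]
together with
\[
 p_0:=1-\sum_{v\in\vx(P)}y_v\Biggl(\frac1d\sum_{j\,:\,q_j(v)=0}(1-\lambda q_j)^{2k}\Biggr)^{2k}.
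\]
\end{theorem}

The formulation in \cite{AH} allows a separate factor $\lambda_j$ for each facet; here all of them equal $\lambda$.

The proof in \cite{AH} locates the solutions of $p_1\ge0,\ldots,p_{d-1}\ge0$ near $P$. It expands $p_1$ to second order at each vertex, chooses three small parameters in turn, and confines the unwanted solutions to quadratic cones, which $\{p_0\ge0\}$ is then shown to avoid. We replace this analysis by one observation on signs, Lemma~\ref{delete}. It turns the $d-1$ inequalities into a single inequality whose linear part at a vertex already contradicts $p_0\ge0$. The choice of the weights $y_v$ and the basic estimates for $p_0$ are those of \cite[Theorem~3.5]{AH}, which builds on \cite{Be}. We prove what we need of them, and we also prove the lower bound, so no result from real algebraic geometry is assumed.

Section~\ref{examples} shows the idea on two examples. Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. Section~\ref{parameters} is a supplement that gives an explicit admissible $k$. This value is polynomial in $m$, $d$ and a metric parameter, whereas the one from \cite[Section~4]{AH} is exponential in $m-d$.

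\section{Examples of the deletion step}\label{examples}

Let $P$ be a polygon, so that $p_1=q_1\cdots q_m$. At a point with $q_m<0$ and $p_1\ge0$ we have $q_1\cdots q_{m-1}\le0$. Such points can therefore approach $P$ only at the two ends of the edge $q_m=0$. Near either end they lie in the angle opposite to $P$, where $p_0$ can cut them off.

Now let $P$ be a tetrahedron. With $h:=q_1q_2+q_1q_3+q_2q_3$ we have
\[
 p_2=q_1q_2q_3q_4,\qquad p_1=q_1q_2q_3+q_4h.
\]
At a point with $q_4<0$, the inequality $p_2\ge0$ gives $q_1q_2q_3\le0$, and then $p_1\ge0$ gives $h\le0$. On the facet $q_4=0$ the quadric $h$ is positive except at the three vertices, so again only vertices matter. At the vertex $q_2=q_3=q_4=0$, the linear part of $h\le0$ reads $q_2+q_3\le0$. For large $k$, the linear part of $p_0\ge0$ is close to $q_2+q_3+q_4\ge0$. These two linear inequalities are incompatible with $q_4<0$. In the proof below the error terms disappear in a limit, because we delete the \emph{smallest} of the $q_j$.

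\section{The proof}\label{proof}

\subsection{Preliminaries}

From now on $P$ and $q_1,\ldots,q_m$ are as in Theorem~\ref{main}. Passing from $q_j$ to $\lambda q_j$ multiplies $p_1,\ldots,p_{d-1}$ by positive constants. So we assume that $\lambda=1$ and $0\le q_j\le1$ on $P$. Put
\[
 I_v:=\{j: q_j(v)=0\}\quad\text{for } v\in\vx(P),\qquad
 \delta:=\min\{q_j(v): v\in\vx(P),\ j\notin I_v\}\in(0,1].
\]
Since $P$ is simple, the functions $q_j$, $j\in I_v$, are affine coordinates on $\R^d$ with origin $v$, and a point of $P$ at which at least $d$ of the $q_j$ vanish is a vertex.

\subsection{Two statements on signs}

The first statement is the division step familiar from proofs of Descartes' rule of signs. Its case $r=0$ is Bernig's description of the non-negative orthant by elementary symmetric polynomials, which is used in \cite{AH,A,AB}.

\begin{lemma}\label{delete}
Let $a'$ arise from a real vector $a$ by deleting a negative entry, and let $r\ge0$ be an integer. If $\sigma_i(a)\ge0$ for all $i>r$, then $\sigma_i(a')\le0$ for all $i\ge r$. The same holds with ``$\ge0$'' and ``$\le0$'' interchanged.
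\end{lemma}
\begin{proof}
If $-\tau<0$ is the deleted entry, then $\tau\sigma_i(a')=\sigma_{i+1}(a')-\sigma_{i+1}(a)$. Since $\sigma_i(a')=0$ for large $i$, both claims follow by downward induction on $i$.
\end{proof}

The second statement is the lower bound of \cite{GH}. Our proof is an elementary form of the standard argument with fans, cf.\ \cite[Chapter~VI, Section~7]{ABR}.

\begin{proposition}\label{lower}
One has $s(d,P)\ge d$.
\end{proposition}
\begin{proof}
Suppose that non-zero polynomials $h_1,\ldots,h_l$ with $l<d$ represent $P$. Choose affine coordinates $z$ in which $P$ agrees with the non-negative orthant near the origin, and an integer $N\ge2$ exceeding all the degrees. For $e\in\{0,1\}^d$ and small $\tau>0$ consider the point with coordinates $z_j=(-1)^{e_j}\tau^{N^j}$. It lies in $P$ if and only if $e=0$. Distinct monomials of $h_i$ give distinct powers of $\tau$. Hence $h_i$ has the sign of $(-1)^{\sprod{\alpha_i}{e}}c_i$ at this point, where $c_iz^{\alpha_i}$ is the term giving the lowest power. The case $e=0$ shows that all $c_i$ are positive. As $l<d$, the congruences $\sprod{\alpha_i}{e}\equiv0\pmod 2$ have a common solution $e\ne0$. Then all $h_i$ are positive at a point outside $P$, a contradiction.
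\end{proof}

\subsection{Interpolation lemma and conclusion}

We write $p_0=1-f_k$, where
\[
 f_k:=\sum_{v\in\vx(P)}y_v\,g_v^{2k},\qquad g_v:=\frac1d\sum_{j\in I_v}(1-q_j)^{2k}.
\]
Both $y_v$ and $g_v$ depend on $k$.

\begin{lemma}\label{interp}
For large $k$ there are unique $y_v>0$ such that $f_k=1$ on $\vx(P)$. The resulting $f_k$ is convex. As $k\to\infty$, every vertex $w$ satisfies
\begin{equation}\label{limits}
 y_w\to1,\qquad -\frac{d}{4k^2}\nabla f_k(w)\to\sum_{j\in I_w}\nabla q_j .
\end{equation}
\end{lemma}
\begin{proof}
For distinct vertices $v,w$ some $j\in I_v$ has $q_j(w)\ge\delta$. Thus
\begin{equation}\label{offdiag}
 g_w(w)=1,\qquad 0\le g_v(w)\le1-\delta/d\quad\text{for } v\ne w .
\end{equation}
So the matrix $A_k:=[g_v(w)^{2k}]_{w,v}$ tends to the identity matrix. The condition on $f_k$ reads $A_ky=\one$, where $\one$ is the all-ones vector. For large $k$ this system has a unique solution, which tends to $\one$. Powers and positive combinations of non-negative convex functions are convex, so $f_k$ is convex. Finally,
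\begin{equation}\label{grad}
 -\frac{d}{4k^2}\nabla f_k(w)=y_w\sum_{j\in I_w}\nabla q_j+\sum_{v\ne w}y_v\,g_v(w)^{2k-1}\sum_{j\in I_v}(1-q_j(w))^{2k-1}\nabla q_j,
\end{equation}
and the sum over $v\ne w$ tends to zero by \eqref{offdiag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the $y_v$ from Lemma~\ref{interp}. Clearly $p_1,\ldots,p_{d-1}\ge0$ on $P$. Also $p_0\ge0$ on $P$, because $p_0$ is concave and vanishes at the vertices. In view of Proposition~\ref{lower}, it remains to show that for large $k$ no point outside $P$ satisfies all $d$ inequalities.

Suppose that such a point $x_k$ exists for infinitely many $k$. We pass to subsequences without changing notation. After renumbering the facets we may assume that
\begin{equation}\label{worst}
 q_m(x_k)=\min_j q_j(x_k)<0\qquad\text{for all } k.
\end{equation}
Put $h:=\sigma_{m-d+1}(q_1,\ldots,q_{m-1})$. Lemma~\ref{delete} with $r=m-d+1$ gives $h(x_k)\le0$.

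\emph{The limit point.} For a vertex $v$ with $m\in I_v$ we have
\begin{equation}\label{close}
 1\ge f_k(x_k)\ge y_v\,d^{-2k}\bigl(1-q_m(x_k)\bigr)^{4k^2}.
\end{equation}
Taking $4k^2$-th roots shows that $q_m(x_k)\to0$. The set $\{x:\min_jq_j(x)\ge-1\}$ is bounded, since $P$ is. So we may assume that $x_k\to w$, where $w\in P$, $q_m(w)=0$ and $h(w)\le0$. All terms of $h(w)$ are non-negative, so all of them vanish. This means that at most $m-d$ of the numbers $q_j(w)$ are positive. Hence $w$ is a vertex, and $m\in I_w$.

\emph{The limit direction.} Put $r_k:=|x_k-w|>0$. We may assume that $(x_k-w)/r_k$ tends to a unit vector $u$. The numbers
\[
 b_j:=\sprod{\nabla q_j}{u}=\lim_{k\to\infty}\frac{q_j(x_k)}{r_k},\qquad j\in I_w,
\]
are not all zero, and by \eqref{worst} the smallest of them is $b_m$. Only $m-d$ indices lie outside $I_w$, so every term of $h$ has a factor $q_j$ with $j\in I_w\setminus\{m\}$. Collecting the terms with exactly one such factor, we get
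\[
 0\ge h(x_k)=\Bigl(\prod_{j\notin I_w}q_j(x_k)\Bigr)\sum_{j\in I_w\setminus\{m\}}q_j(x_k)+O(r_k^2),
\]
where the product has a positive limit. On the other hand, convexity gives
\[
 \sprod{\nabla f_k(w)}{x_k-w}\le f_k(x_k)-f_k(w)\le0 .
\]
Divide the first inequality by $r_k$ and the second by $4k^2r_k/d$. Letting $k\to\infty$ and using \eqref{limits}, we obtain
\[
 \sum_{j\in I_w\setminus\{m\}}b_j\ \le\ 0\ \le\ \sum_{j\in I_w}b_j .
\]
Therefore $b_m\ge0$, so $b_j\ge b_m\ge0$ for all $j\in I_w$. The left inequality now forces all $b_j$ to vanish, a contradiction.
\end{proof}

\section{Choice of parameters}\label{parameters}

Once $k$ is known, the weights are found from the linear system $A_ky=\one$. In this section we determine an admissible $k$. We keep the notation and the normalization of Section~\ref{proof}.

\subsection{An auxiliary inequality}

Deleting all negative entries, instead of just one, gives an inequality without error terms.

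\begin{lemma}\label{quant}
Let $a\in\R^m$ have a negative entry and satisfy $\sigma_i(a)\ge0$ for $i\ge m-d+2$. Let $I$ be a set of $d$ indices such that $a_j>0$ for $j\notin I$. Put
\[
 S:=\sum_{j\in I}\max\{a_j,0\},\qquad T:=\sum_{j\in I}\max\{-a_j,0\},\qquad H:=\sum_{j\notin I}\frac1{a_j}.
\]
Then $2S\le T(1+SH)$.
\end{lemma}
\begin{proof}
We may assume that $S>0$. Let $r:=m-d+1$, and let $b$ be the vector of the non-negative entries of $a$. Then
\begin{equation}\label{positive}
 \sigma_r(b)\ge S\prod_{j\notin I}a_j>0 .
\end{equation}
If $c$ arises from $a$ by deleting $l\ge1$ negative entries, then repeated use of Lemma~\ref{delete} gives $(-1)^l\sigma_i(c)\ge0$ for all $i\ge r$. By \eqref{positive}, the number of negative entries of $a$ is therefore even. In particular, one of them, say $-\tau$, has $\tau\le T/2$. Deleting all the others yields $\sigma_r(b)-\tau\sigma_{r-1}(b)\le0$.

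Every term of $\sigma_{r-1}(b)$ except $\prod_{j\notin I}a_j$ omits some index $j\notin I$, and the terms omitting a given $j$ add up to at most $\sigma_r(b)/a_j$. Together with \eqref{positive} this gives
\[
 \sigma_r(b)\le\tau\,\sigma_{r-1}(b)\le\frac T2\Bigl(\frac1S+H\Bigr)\sigma_r(b),
\]
and the claim follows.
\end{proof}

\subsection{Main theorem: quantitative version}

\begin{theorem}\label{explicit}
The conclusion of Theorem~\ref{main} holds for every integer
\[
 k\ge\frac{4md(d+1)^2}{\delta^2}.
\]
\end{theorem}
\begin{proof}
The polytope has at most $2^m$ vertices. Put $\eta:=2^m(1-\delta/d)^{2k-1}$. We have $\eta\le2^m\exp(-4m(d+1)^2/\delta)$ and $10d\,2^m/\delta<\exp((4+d+m)/\delta)$, so
\begin{equation}\label{eta}
 \eta<\frac{\delta}{10d}.
\end{equation}
By \eqref{offdiag}, $A_k$ differs from the identity matrix by at most $\eta$ in the row-sum norm. Hence $A_ky=\one$ has a unique solution, and $|y_v-1|\le\eta/(1-\eta)<1/2$. Since $y_v\le f_k(v)=1$, we get $1/2\le y_v\le1$. As before, $f_k$ is convex and all $p_i$ are non-negative on $P$.

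Suppose that all $p_i$ are non-negative at some $x\notin P$. Put $t:=-\min_jq_j(x)>0$ and $\rho:=\delta/(d+1)$. The estimate \eqref{close}, applied to $x$, gives $1+2kt\le(1+t)^{2k}\le2d$. Thus $t\le d/k\le\rho^2/(4m)$.

We first select a vertex. Let $z$ be the barycenter of $d+1$ affinely independent vertices of $P$, so that $\rho\le q_j(z)\le1$ for all $j$. With $\mu:=t/\rho$, the point $x':=(x+\mu z)/(1+\mu)$ lies in $P$. By Carath\'eodory's theorem, $x'$ is a convex combination of vertices in which some vertex $w$ has weight at least $1/(d+1)$. For $j\notin I_w$ it follows that $q_j(x')\ge\rho$ and
\[
 q_j(x)=(1+\mu)q_j(x')-\mu q_j(z)\ge\rho-\mu\ge\rho/2 .
\]
Apply Lemma~\ref{quant} with $a_j=q_j(x)$ and $I=I_w$. Here $0<T\le dt$ and $H\le2m/\rho$, so $TH\le1/2$. The lemma gives $3S\le2T$, that is,
\begin{equation}\label{gap}
 S+T\le5(T-S).
\end{equation}

For $i\in I_w$ let $w_i$ be the vertex adjacent to $w$ with $q_i(w_i)>0$. Comparing the coordinates $q_i$, $i\in I_w$, shows that
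\[
 x-w=\sum_{i\in I_w}\frac{q_i(x)}{q_i(w_i)}\,(w_i-w).
\]
Hence $|\sprod{\nabla q_j}{x-w}|\le(S+T)/\delta$ for every $j$. Now take the scalar product of \eqref{grad} with $x-w$. The left side is non-negative by convexity, so
\[
 0\le-y_w(T-S)+\frac{d\eta}{\delta}(S+T)\le\Bigl(\frac{d\eta}{\delta}-\frac1{10}\Bigr)(S+T)
\]
by \eqref{gap} and $y_w\ge1/2$. This contradicts \eqref{eta}.
\end{proof}

\end{document}
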